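\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Dynamical degrees of $Y$-systems]{Dynamical degrees of $Y$-systems\\ for pairs of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the first $r'$ dynamical degrees of the $Y$-system of a wild
bipartite graph paired with a graph on $r'$ vertices of no larger spectral
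radius. When the wild graph has two vertices, this determines all dynamical
degrees. We show by examples that in general the remaining degrees are not
given by the eigenvalues of the Coxeter transformation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Beyond periodicity}
The $Y$-system of Zamolodchikov \cite{Za} and Ravanini--Valleriani--Tateo
\cite{RVT} makes sense for any two bipartite graphs $\Gamma$ and $\Gamma'$. If
they have $r$ and $r'$ vertices, it amounts to iterating a birational map
$\phi$ in $n=rr'$ variables. Keller \cite{Ke}, building on Fomin--Zelevinsky
\cite{FZ03}, proved that $\phi$ has finite order when both graphs are Dynkin
diagrams. In the other cases, one would like to measure how far $\phi$ is from
being periodic. The standard invariants are the {\em dynamical degrees}
$\lambda_0,\ldots,\lambda_n$, where $\lambda_p$ is the growth rate of the
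degrees of the iterated preimages of a general subvariety of codimension $p$.
The logarithm of the largest one bounds the topological entropy \cite{DS}.

The closest earlier results are the following.
\begin{itemize}
\item Fordy--Hone \cite{FH} and Ishibashi--Kano \cite{IK1} relate the first
dynamical degree of a cluster map to its tropical dynamics.
\item For an acyclic quiver, which covers the case $\Gamma'=A_1$,
Ishibashi--Kano \cite{IK2} compute it from the Coxeter transformation.
\item Galashin--Pylyavskyy \cite{GP} show that the growth of the associated
$T$-system is doubly exponential unless both graphs are Dynkin or extended
Dynkin diagrams.
\item Cluster maps of the plane are studied from the viewpoint of complex
dynamics in \cite{GKQR}.
\end{itemize}
We know of no earlier computation of the intermediate degrees $\lambda_p$,
$1<p<n-1$, for $Y$-systems of exponential degree growth. For monomial maps,
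they are products of eigenvalues, by Favre--Wulcan \cite{FW} and Lin \cite{Li}.

Suppose that $\Gamma$ is wild and that its spectral radius is at least that of
$\Gamma'$. Let $\lambda$ be the spectral radius of the Coxeter transformation of
$\Gamma$. We prove that
\[
\lambda_p=\lambda_{n-p}=\lambda^p \quad\mbox{for } 0\leq p\leq r'.
\]
If $r=2$, these are all the dynamical degrees. In this case, the periodic
solutions are Zariski dense. If moreover the two spectral radii differ, each
number field carries only finitely many periodic solutions.

One might expect all the $\lambda_p$ to be products of Coxeter eigenvalues. We
disprove this. There are graphs with $2s$ vertices whose Coxeter transformation
has a single eigenvalue $\lambda$ outside the unit circle, while
$\lambda_s>4^{s-2}\lambda$.

These results fall short of a full solution. For $r'<p<n-r'$, we only obtain
bounds. They are also more modest in scope and depth than the periodicity
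theorem which they complement.

\subsection{On the proof}
We separate each solution into a monomial and a product of $F$-polynomials, as
in \cite{FZ07}. The monomials depend only on $\Gamma$; for Dynkin pairs, this
was observed by Nakanishi \cite{Na}. They give a lower bound for each
$\lambda_p$ through the ramification of a valuation. This is a concrete form of
the semicontinuity of dynamical degrees, for which see \cite{Xi}.

The degrees of the $F$-polynomials are given by a generating series symmetric
in the two graphs. It is a numerical analogue of the modules in the last
section of \cite{Ke}, and it bounds $\lambda_1$ from above. By log-concavity,
the two bounds meet for $p\leq r'$.

Our treatment of heights follows Silverman's for H\'enon maps \cite{Si}. The
counterexamples come from solutions in which all variables but one stay close
to $-1$.

\subsection{Contents}
Section~\ref{s:results} contains the statements and the plan of the proof.
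Section~\ref{s:degrees} recalls dynamical degrees. In
section~\ref{s:cluster}, we compute the degrees of the $F$-polynomials and
deduce the main formula. Section~\ref{s:heights} treats heights, and
section~\ref{s:excess} the counterexamples and the density of periodic
solutions.

\section{The results}\label{s:results}

\subsection{Statement}\label{ss:statement}
By a {\em graph}, we mean a finite connected bipartite graph, possibly with
multiple edges. Let $\Gamma$, $\Gamma'$ be graphs with vertex sets $I$, $I'$ of
cardinalities $r$, $r'$. Let $A$, $A'$ be their adjacency matrices and $\rho$,
$\rho'$ the spectral radii of these. Dynkin diagrams are characterized by
$\rho<2$ and extended Dynkin diagrams by $\rho=2$. We call $\Gamma$ {\em wild}
if $\rho>2$. The $Y$-system is
\begin{equation}\label{eq:Y}
Y_{i,i',t-1}Y_{i,i',t+1}=
\frac{\prod_{j\in I}(1+Y_{j,i',t})^{a_{ij}}}
{\prod_{j'\in I'}(1+Y_{i,j',t}^{-1})^{a'_{i'j'}}}.
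\end{equation}
Inverting all variables exchanges the two graphs, so we may assume that
$\rho\geq\rho'$.

Put $V=I\times I'$ and $n=rr'$. Choose a colouring $\eps:V\to\Z/2\Z$ in which
neighbours in either direction have different colours. We keep only the
variables $Y_{v,t}$ with $t\equiv\eps(v)$, which form a closed system. A
solution is determined by its $n$ values at the times $-1$ and $0$. Let $\phi$
be the birational map which takes them to the values at the times $1$ and $2$,
and let $\lambda_p$ be its dynamical degrees (section~\ref{ss:reminder}). A
solution is {\em regular} if all its values lie in $\C\setminus\{0,-1\}$.

The linear recursion $c_{i,t-1}+c_{i,t+1}=\sum_j a_{ij}c_{j,t}$ defines in the
same way an automorphism $\Phi$ of $\R^I$, the {\em Coxeter transformation} of
$\Gamma$. For $x\geq2$, put
\[
\mu(x)=\tfrac12\bigl(x+\sqrt{x^2-4}\,\bigr).
\]
Each pair $\pm\alpha$ of non zero eigenvalues of $A$ contributes to $\Phi$ a
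block of size $2$, determinant $1$ and trace $\alpha^2-2$. On the kernel of
$A$, we have $\Phi=-1$. Hence the eigenvalues of $\Phi$ outside the unit circle
are the numbers $\mu(\alpha)^2$ with $\alpha>2$. Let $\kappa_p$ be the product
of the $p$ largest moduli of eigenvalues of $\Phi\otimes\id$ acting on $\R^V$,
counted with multiplicities.

\begin{theorem}\label{thm:main}
Suppose that $\Gamma$ is wild and $\rho\geq\rho'$. Put $\lambda=\mu(\rho)^2$.
\begin{itemize}
\item[a)] For $0\leq p\leq n$, we have
$\kappa_p\leq\lambda_p=\lambda_{n-p}\leq\lambda^p$.
\item[b)] For $0\leq p\leq r'$, we have $\lambda_p=\lambda_{n-p}=\lambda^p$.
\item[c)] If $r=2$, then $\lambda_p=\lambda^{\min(p,n-p)}$ for all $p$.
\end{itemize}
\end{theorem}

For a solution in algebraic numbers, we write $h(Y_t)$ for the sum of the
logarithmic Weil heights of its values at time $t$.

\begin{theorem}\label{thm:heights}
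Let $\Gamma$ consist of two vertices joined by $m$ edges, where $m\geq3$ and
$m>\rho'$. Let $Y$ be a regular solution in algebraic numbers.
\begin{itemize}
\item[a)] If $Y$ is periodic, then $h(Y_t)$ is bounded by a constant depending
only on $m$ and $\Gamma'$. Thus only finitely many regular periodic solutions
are defined over a given number field.
\item[b)] Otherwise, $h(Y_t)^{1/t}$ tends to $\mu(m)$ as $t\to+\infty$.
\end{itemize}
\end{theorem}

Part b) says that the arithmetic degree of each non periodic regular solution
equals $\lambda_1$. The Kawaguchi--Silverman conjecture \cite{KS} predicts this
for Zariski dense orbits.

The lower bound $\kappa_p$ is not sharp in general. Let $s\geq2$, $a\geq1$ and
$b\geq2$ be integers. Let $N$ be the $s\times s$-matrix with diagonal entries
$a+b$ and all other entries equal to $a$.

\begin{theorem}\label{thm:excess}
Let $\Gamma'=A_1$, and let $\Gamma$ have the adjacency matrix
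$\left(\begin{smallmatrix}0&N\\N&0\end{smallmatrix}\right)$. Put
$\nu=b(b+sa)/(b+(s-1)a)$. Then
\[
\lambda_s\geq\Bigl(b^{s-1}(b+sa)\,\frac{\mu(\nu)}{\nu}\Bigr)^2>\kappa_s.
\]
If $b=2$, then $\kappa_s=\lambda$ and $\lambda_s>4^{s-2}\lambda$.
\end{theorem}

\begin{corollary}\label{cor:dense}
The regular periodic solutions are Zariski dense in each of the following
cases:
\begin{itemize}
\item[a)] $\Gamma$ is wild, $r=2$ and $\rho\geq\rho'$;
\item[b)] $\Gamma'$ is fixed, and $\Gamma$ is obtained from a fixed graph with
invertible adjacency matrix by multiplying all edge multiplicities by a
sufficiently large integer;
\item[c)] $\Gamma$ and $\Gamma'$ are as in Theorem~\ref{thm:excess}, with $s=2$.
\end{itemize}
\end{corollary}

\subsection{Plan of the proof}
Theorem~\ref{thm:main} is proved in three steps.

\smallskip\noindent
{\em Step 1.} In suitable coordinates, the lowest order terms of $\phi^k$ form
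the monomial map of $\Phi^k\otimes\id$. This gives $\lambda_p\geq\kappa_p$
(Lemmas~\ref{lem:valuation} and~\ref{lem:separation}).

\smallskip\noindent
{\em Step 2.} The components of $\phi^k$ have degree $O(k^3\lambda^k)$. This
gives $\lambda_1\leq\lambda$ (Proposition~\ref{prop:degrees}).

\smallskip\noindent
{\em Step 3.} We conclude by log-concavity and time reversal
(section~\ref{ss:conclusion}).

\section{Dynamical degrees}\label{s:degrees}

\subsection{Reminder}\label{ss:reminder}
Let $f=(f_1,\ldots,f_n)$ be a birational map in the variables
$z_1,\ldots,z_n$. Let $J$ and $K$ be sets of indices of cardinalities $n-p$ and
$p$. We put
\[
d_{J,K}(f)=[\C(z_1,\ldots,z_n):\C(z_j,f_k\mid j\in J,\,k\in K)]
\]
if this degree is finite, and $d_{J,K}(f)=0$ otherwise. Let $\deg_p(f)$ be the
sum of the $d_{J,K}(f)$ over all such pairs. Up to the factor $p!(n-p)!$, it is
the $p$th degree of $f$ with respect to the line bundle
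$\mathcal{O}(1,\ldots,1)$ on $(\mathbb{P}^1)^n$. We use the following facts,
for which see \cite{DS} and \cite{Da}.
\begin{itemize}
\item[(D1)] The limit $\lambda_p(f)=\lim_k\deg_p(f^k)^{1/k}$ exists and is
invariant under birational conjugation.
\item[(D2)] The sequence $p\mapsto\lambda_p(f)$ is log-concave and
$\lambda_0(f)=1$. In particular, $\lambda_p(f)\leq\lambda_1(f)^p$.
\item[(D3)] We have $\lambda_p(f^{-1})=\lambda_{n-p}(f)$.
\end{itemize}

\begin{lemma}\label{lem:valuation}
Suppose that $f_k=z^{c_k}g_k$ for each $k$, where $c_k\in\Z^n$ and the rational
function $g_k$ is regular and non zero at the origin. Then $\deg_p(f)$ is at
least the modulus of any $p\times p$-minor of the matrix with rows $c_k$.
\end{lemma}

\begin{proof}
Give the $z_j$ positive real weights which are linearly independent over $\Q$,
and consider the associated monomial valuation. Its value group identifies with
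$\Z^n$, so that $z_j$ has the value $e_j$ and $f_k$ the value $c_k$.

Take a non zero minor. Let $K$ be its set of rows and $J$ the complement of its
set of columns. The vectors $e_j$, $j\in J$, and $c_k$, $k\in K$, are linearly
independent. Therefore distinct monomials in the corresponding functions have
distinct values. So these functions are algebraically independent, and the
value group of the field they generate is spanned by these vectors. Its index
in $\Z^n$ is the modulus of the minor. This ramification index is at most the
degree $d_{J,K}(f)$ of the field extension.
\end{proof}

\section{Cluster combinatorics}\label{s:cluster}

\subsection{Roots}\label{ss:roots}
Define polynomials $U_t$, $t\in\Z$, by $U_{-1}=0$, $U_0=1$ and
$U_{t-1}+U_{t+1}=xU_t$. Put $C_t=U_t+U_{t-1}$, so that $C_{-1}=-1$ and $C_0=1$.

\begin{lemma}\label{lem:positive}
If $\Gamma$ is not a Dynkin diagram, then for $t\geq0$ each column of $C_t(A)$
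is a non zero vector with non negative entries.
\end{lemma}

\begin{proof}
Identify $e_i$ with a simple root for the Cartan matrix $2-A$. The vectors
$U_t(A)e_i$ and $U_{t-1}(A)e_i$ are supported on opposite colour classes of
$\Gamma$. The product of the simple reflections of the second class takes
their sum $C_t(A)e_i$ to $C_{t+1}(A)e_i$. So $C_t(A)e_i$ is a root obtained from
$e_i$ by applying the two classes of reflections alternately, starting with the
class not containing $i$. In an infinite irreducible Coxeter group, the powers
of a Coxeter element are reduced \cite{Sp}. Hence all these roots are positive.
\end{proof}

\subsection{$F$-polynomials}\label{ss:F}
From now on, $\Gamma$ is wild. The commuting symmetric matrices
$\bA=A\otimes\id$ and $\bA'=\id\otimes A'$ have entries $\ba_{vw}$ and
$\ba'_{vw}$, where $v,w\in V$. For a family $F=(F_w)$ and an integer matrix
$M$, let $F^M$ be the family with components $\prod_wF_w^{m_{vw}}$. Products
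and sums of families are taken componentwise.

The variables $Z_{v,t}=Y_{v,t}^{-1}$ satisfy
\begin{equation}\label{eq:Z}
Z_{t-1}Z_{t+1}=Z_t^{\bA}\,(1+Z_t)^{\bA'-\bA}.
\end{equation}
As coordinates, we take $z_v=Z_{v,0}$ for even $v$ and $z_v=Z_{v,-1}^{-1}$ for
odd $v$. Put $c_{v,t}=C_t(\bA)e_v$. Then $c_{v,0}=e_v$, $c_{v,-1}=-e_v$ and
\begin{equation}\label{eq:c}
c_{v,t-1}+c_{v,t+1}=\sum_w\ba_{vw}c_{w,t}.
\end{equation}
We define $F_{v,t}$ for $t\not\equiv\eps(v)$ and $t\geq-1$. It equals $1$ for
$t=-1$ and $t=0$, and for $t\geq0$ we impose
\begin{equation}\label{eq:F}
F_{t-1}F_{t+1}=F_t^{\bA}+z^{c_t}F_t^{\bA'}.
\end{equation}

\begin{lemma}\label{lem:separation}
The $F_{v,t}$ are polynomials in the $z_v$ with constant term $1$, and we have
$Z_t=z^{c_t}F_t^{\bA'-\bA}$ for all $t\geq-1$.
\end{lemma}

\begin{proof}
Consider the skew-symmetric matrix with $b_{wv}=\ba'_{vw}-\ba_{vw}$ for $v$
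even and $w$ odd, and with zero entries between vertices of the same colour.
Mutate at all even vertices. The new entry between two odd vertices is an entry
of $\bA'\bA-\bA\bA'=0$. So the matrix just changes its sign, and we may go on
alternating between the two colours.

By Lemma~\ref{lem:positive} and induction, the $c$-vector at a vertex $v$ about
to be mutated at time $t$ is the non negative vector $c_{v,t}$. Indeed, for
such vectors the mutation rule is \eqref{eq:c}. Therefore \eqref{eq:F} is the
recursion of Proposition~5.1 of \cite{FZ07} for the $F$-polynomials of this
sequence of mutations. They are polynomials by the Laurent phenomenon with
principal coefficients, Proposition~3.6 of \cite{FZ07}. Their constant terms
equal $1$ by induction, since $c_{v,t}\neq0$.

Finally, the family $X_t=z^{c_t}F_t^{\bA'-\bA}$ has the same initial values as
$Z_t$. By \eqref{eq:F}, we have $1+X_t=F_{t-1}F_{t+1}F_t^{-\bA}$. Since $\bA$
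and $\bA'$ commute, it follows that
\[
X_t^{\bA}(1+X_t)^{\bA'-\bA}
=z^{c_{t-1}+c_{t+1}}(F_{t-1}F_{t+1})^{\bA'-\bA}=X_{t-1}X_{t+1}.
\]
Thus $X$ solves \eqref{eq:Z} and coincides with $Z$.
\end{proof}

Let $f_{v,t}\in\N^V$ be the vector of the degrees of $F_{v,t}$ in the separate
variables.

\begin{proposition}\label{prop:degrees}
\begin{itemize}
\item[a)] If $\Gamma'$ is not a Dynkin diagram, then $f_{v,t}=G_te_v$, where
\[
\sum_{t\geq0}G_tx^t=\frac{x(1+x)}{(1-\bA x+x^2)(1-\bA'x+x^2)}.
\]
\item[b)] For each $\Gamma'$ with $\rho'\leq\rho$, we have
$f_{v,t}=O(t^3\mu(\rho)^t)$.
\end{itemize}
\end{proposition}

\begin{proof}
a) By \eqref{eq:F}, each $F_{v,t}$ has a subtraction-free expression. So its
leading coefficient in any one variable is positive when the other variables
are positive. Hence the leading terms on the right of \eqref{eq:F} cannot
cancel, and we have
\begin{equation}\label{eq:max}
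f_{v,t-1}+f_{v,t+1}=\max\Bigl(\sum_w\ba_{vw}f_{w,t},\;
c_{v,t}+\sum_w\ba'_{vw}f_{w,t}\Bigr),
\end{equation}
the maximum being taken in each component. Put $G_{-1}=0$ and note that
$G_0=0$. Since $\sum_{t\geq0}C_t(\bA)x^t=(1+x)/(1-\bA x+x^2)$, and likewise for
$\bA'$, we have for $t\geq0$
\[
G_{t-1}+G_{t+1}=G_t\bA'+C_t(\bA)=G_t\bA+C_t(\bA').
\]
By Lemma~\ref{lem:positive} applied to $\Gamma'$, the matrix $C_t(\bA')$ is non
negative. So the vectors $G_te_v$ solve \eqref{eq:max}, with the maximum
attained by the second term. They also have the required initial values.

b) Suppose first that $\Gamma'$ is not a Dynkin diagram. The eigenvalues of the
symmetric matrices $\bA$ and $\bA'$ lie in $[-\rho,\rho]$. On this interval, we
have $|U_t|\leq(t+1)\mu(\rho)^t$. By a), the matrix $G_t$ is a sum of $O(t)$
products $U_j(\bA)U_l(\bA')$ with $j+l\leq t$. This gives the estimate.

Now let $\Gamma'$ be a Dynkin diagram. It is a full subgraph of a bipartite
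extended Dynkin diagram $\Gamma''$, whose spectral radius $2$ is less than
$\rho$. In the polynomials for $(\Gamma,\Gamma'')$, set $z_{i,i'}=0$ whenever
$i'\notin I'$. For $v=(i,i')$, the non constant monomial $z^{c_{v,t}}$ only
involves the variables $z_{j,i'}$, $j\in I$. So it specializes to $0$ if
$i'\notin I'$. By \eqref{eq:F} and induction, $F_{v,t}$ specializes to $1$ for
these $v$. The remaining equations then become those for $(\Gamma,\Gamma')$.
Thus the polynomials for $(\Gamma,\Gamma')$ are specializations of those for
$(\Gamma,\Gamma'')$, and they satisfy the same estimate.
\end{proof}

\subsection{Conclusion}\label{ss:conclusion}
We prove Theorem~\ref{thm:main}. In the coordinates $z_v$, the components of
$\phi^k$ are the $Z_{v,2k}$ and the $Z_{v,2k-1}^{-1}$. By
Lemma~\ref{lem:separation}, they satisfy the hypothesis of
Lemma~\ref{lem:valuation}. By \eqref{eq:c}, the matrix of their exponents is
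$M^k$ for a fixed matrix $M$ similar to $\Phi\otimes\id$. Hence
$\deg_p(\phi^k)$ is at least the modulus of each entry of $\bigwedge^pM^k$. The
spectral radius of $\bigwedge^pM$ is $\kappa_p$, so that
$\lambda_p\geq\kappa_p$.

By Lemma~\ref{lem:separation} and Proposition~\ref{prop:degrees}, each
component of $\phi^k$ has degree $O(k^3\lambda^k)$ in each variable. Therefore
$\lambda_1\leq\lambda$, and (D2) yields $\lambda_p\leq\lambda^p$.

The system \eqref{eq:Y} is invariant under $t\mapsto-t$. This symmetry
conjugates $\phi$ to $\phi^{-1}$, so that $\lambda_p=\lambda_{n-p}$ by (D1) and
(D3). This proves a).

The eigenvalue $\lambda$ of $\Phi\otimes\id$ has multiplicity $r'$. Hence
$\kappa_p=\lambda^p$ for $p\leq r'$, which gives b). If $r=2$, then $n=2r'$,
and c) follows from b).\qed

\section{Heights}\label{s:heights}

\subsection{Lifting to the $T$-system}\label{ss:lift}
We keep the assumptions of Theorem~\ref{thm:heights} and put $\mu=\mu(m)$. In
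$Y_{i,i',t}$, the index $i$ is determined by $i'$ and $t$, and we omit it. The
system becomes
\[
Y_{t-1}Y_{t+1}=Y_t^{A'}(1+Y_t)^{m-A'}.
\]
Let $Y$ be a regular solution in algebraic numbers. The matrix $m-A'$ is
invertible because $m>\rho'$. So there are families $x_0$, $x_1$ of non zero
algebraic numbers with $Y_t=x_t^{m-A'}$ for $t=0,1$. We extend them to all
$t\in\Z$ by
\begin{equation}\label{eq:T}
x_{t-1}x_{t+1}=x_t^m+x_t^{A'}.
\end{equation}
If $Y_t=x_t^{m-A'}$, the right hand side equals $x_t^{A'}(1+Y_t)$ and has no
zero entry. Raising \eqref{eq:T} to the power $m-A'$, we find by induction that
$Y_t=x_t^{m-A'}$ for all $t$.

Let $k$ be a number field containing $x_0$ and $x_1$. Let $e$ be a positive
eigenvector of $A'$ for the eigenvalue $\rho'$. For each place $w$ of $k$, let
$|\cdot|_w$ extend the usual absolute value on $\Q$, and put
\[
L_{t,w}=\max\Bigl(0,\max_{i'}\frac{\log|x_{i',t}|_w}{e_{i'}}\Bigr),\qquad
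h_t=\sum_w\frac{[k_w:\Q_w]}{[k:\Q]}\,L_{t,w}.
\]
Up to positive factors depending only on $m$ and $\Gamma'$, the number $h_t$ is
bounded above and below by the height of $x_t$. The same then holds for
$h(Y_t)$, since $m-A'$ is invertible. For the same reason, $h_t$ depends only
on $Y_t$.

\begin{lemma}\label{lem:height}
There is a constant $C\geq0$, depending only on $m$ and $\Gamma'$, such that
$h_{t-1}+h_{t+1}\geq mh_t-C$ for all $t$.
\end{lemma}

\begin{proof}
Fix $w$ and write $L=L_{t,w}$. If $L=0$, then $L_{t-1,w}+L_{t+1,w}\geq mL$
trivially. Otherwise, let $i'$ be an index where the maximum is attained. In
the $i'$th component of \eqref{eq:T}, the first term on the right has
logarithmic absolute value $me_{i'}L$. That of the second term is at most
$\rho'e_{i'}L$, which is smaller.

If $w$ is finite, the first term dominates, and we obtain
$L_{t-1,w}+L_{t+1,w}\geq mL$. Let $w$ be infinite. If
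$(m-\rho')e_{i'}L\geq\log2$, we obtain the same inequality with an error of at
most $(\log2)/e_{i'}$. If not, $L$ itself is bounded. We conclude by summing
over the places.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:heights}}
The numbers $H_t=h_t-C/(m-2)$ are bounded below and satisfy
$H_{t-1}+H_{t+1}\geq mH_t$. If $Y$ is periodic, so is $H$. At a maximum of $H$,
we obtain $2H_t\geq mH_t$, so that $H\leq0$ everywhere. Together with
Northcott's theorem, this proves a).

For b), put $D_t=H_{t+1}-\mu^{-1}H_t$. Since $\mu+\mu^{-1}=m$, we have
$D_t\geq\mu D_{t-1}$. Suppose that $D_t\leq0$ for all $t\geq0$. Then $H_t$ is
bounded for $t\geq0$. By Northcott's theorem, the pairs $(Y_t,Y_{t+1})$,
$t\geq0$, take finitely many values. Each of them determines the solution in
both directions of time, so that $Y$ is periodic.

Hence, if $Y$ is not periodic, some $D_t$ is positive. Then $D_t\geq c\mu^t$
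for some $c>0$ and all large $t$, and $\liminf h(Y_t)^{1/t}\geq\mu$.

For the opposite inequality, we use a theorem of Matsuzawa \cite{Ma}. Let $f$
be a dominant rational self-map of a smooth projective variety over
$\overline{\Q}$, and let $P$ be a point whose forward orbit is defined. Then
\[
\limsup_k\,\max(1,h(f^k(P)))^{1/k}\leq\lambda_1(f)
\]
for an ample height $h$. In our case, $\lambda_1=\mu^2$ by
Theorem~\ref{thm:main}, and $\phi$ advances the time by $2$.\qed

\section{Solutions close to $-1$}\label{s:excess}

\subsection{A boundary value problem}\label{ss:bvp}
We keep the notation of Theorem~\ref{thm:excess}. At each time, there are $s$
variables, and the system reads
\begin{equation}\label{eq:N}
Y_{t-1}Y_{t+1}=(1+Y_t)^N.
\end{equation}
The eigenvalues of $N$ are $b+sa$ and $b$, the latter with multiplicity $s-1$.
The diagonal entries of $N^{-1}$ equal $1/\nu$, and its other entries equal
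$-a/(b(b+sa))$. Thus these other entries are negative, and $\nu>b\geq2$.

Fix $T\geq1$. Let $X$ be the variety of sequences $(Y_0,\ldots,Y_{T+1})$ with
non zero entries which satisfy \eqref{eq:N} for $1\leq t\leq T$. The projection
to $(Y_0,Y_1)$ identifies $X$ with a dense open subset of $(\C^*)^{2s}$. Let
$\pi:X\to(\C^*)^{2s}$ be the projection to $(Y_0,Y_{T+1})$.

\begin{proposition}\label{prop:count}
The morphism $\pi$ is dominant, of degree at least $(\det N/\nu)^T\,U_T(\nu)$.
\end{proposition}

\begin{proof}
Let $P$ be the adjacency matrix of the path with vertices $1,\ldots,T$. Since
$\nu>2$, the matrix $\nu-P$ has an inverse with positive entries. So the
equations
\[
\nu u_t=u_{t-1}+u_{t+1}\quad(1\leq t\leq T),\qquad u_0=u_{T+1}=1
\]
have a solution in positive numbers. For $1\leq t\leq T$, put
$w_t=\nu u_tN^{-1}e_1\in\R^s$. Then
\[
w_{1,t}=u_t>0,\qquad w_{j,t}<0\ \ (j\geq2),\qquad
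Nw_t=(u_{t-1}+u_{t+1})e_1.
\]

Let $R$ be a large real number. We consider the fibre of $\pi$ given by
\[
Y_0=Y_{T+1}=(R,-1,\ldots,-1)
\]
and substitute $1+Y_{j,t}=\xi_{j,t}R^{w_{j,t}}$ for $1\leq t\leq T$. As
$R\to\infty$, the function $R^{-u_t}Y_{1,t}$ tends to $\xi_{1,t}$, and
$Y_{j,t}$ tends to $-1$ for $j\geq2$. We divide the first component of
\eqref{eq:N} by $R^{u_{t-1}+u_{t+1}}$. The equations of the fibre then
converge, uniformly on compact subsets of $(\C^*)^{sT}$, to
\begin{equation}\label{eq:limit}
\prod_j\xi_{j,t}^{N_{1j}}=\xi_{1,t-1}\xi_{1,t+1},\qquad
\prod_j\xi_{j,t}^{N_{ij}}=1\quad(i\geq2),
\end{equation}
where $\xi_{1,0}=\xi_{1,T+1}=1$.

This is a binomial system. Its matrix of exponents is
$\id\otimes N-P\otimes E$, where $E=e_1e_1^{\mathsf{T}}$. The matrix $N^{-1}E$
has rank $1$ and trace $1/\nu$. So the determinant of the matrix of exponents
is
\[
d=(\det N)^T\det(1-P/\nu)=(\det N/\nu)^T\,U_T(\nu)>0.
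\]
Thus \eqref{eq:limit} has exactly $d$ solutions, all simple. For large $R$,
they deform to $d$ distinct simple points of the fibre. The source and the
target of $\pi$ are smooth of the same dimension, so $\pi$ is a local
isomorphism at these points. Therefore all nearby fibres contain at least $d$
points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:excess}}
Take $T=2k-1$. The entries of $Y_0$ are $s$ of the initial coordinates, and
those of $Y_{2k}$ are $s$ of the components of $\phi^k$. So the degree of $\pi$
is one of the summands $d_{J,K}$ of $\deg_s(\phi^k)$.

Put $\eta(x)=\mu(x)/x$. This function is strictly increasing on $[2,\infty)$,
with values in $[1/2,1)$. Since $U_T(\nu)\geq\mu(\nu)^T$,
Proposition~\ref{prop:count} yields
\[
\lambda_s\geq(\eta(\nu)\det N)^2,\qquad\mbox{where }\det N=b^{s-1}(b+sa).
\]
On the other hand, we have
\[
\kappa_s=\bigl(\mu(b+sa)\,\mu(b)^{s-1}\bigr)^2
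=\bigl(\eta(b+sa)\,\eta(b)^{s-1}\det N\bigr)^2.
\]
This is smaller, because $\nu>b$ and $s\geq2$. If $b=2$, then $\mu(b)=1$ and
$\kappa_s=\lambda<(2+sa)^2$. Since $\eta(\nu)>1/2$, we obtain
$\lambda_s>4^{s-2}(2+sa)^2>4^{s-2}\lambda$.\qed

\subsection{Proof of Corollary~\ref{cor:dense}}
A rational map is {\em cohomologically hyperbolic} if one of its dynamical
degrees is strictly larger than all the others. By a theorem of Xie \cite{Xi},
for such a map and any dense open subset, the periodic points whose orbits lie
in this subset are Zariski dense. We take the subset where the values at the
times $-1,0,1,2$ are defined and different from $0$ and $-1$.

In each of the three cases, $n$ is even. By log-concavity and the symmetry
$\lambda_p=\lambda_{n-p}$, it suffices to show that
$\lambda_{n/2}>\lambda_{n/2-1}$.

In case a), this follows from part c) of Theorem~\ref{thm:main}. In case b),
let $m$ be the integer in question. The adjacency matrix of $\Gamma$ has $r/2$
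positive eigenvalues, each proportional to $m$. Hence $\kappa_{n/2}\geq cm^n$
for some $c>0$ and all large $m$, whereas $\lambda^{n/2-1}=O(m^{n-2})$. We
conclude by part a) of Theorem~\ref{thm:main}. In case c), we have $n=4$, and
Theorem~\ref{thm:excess} gives $\lambda_2>\kappa_2\geq\lambda=\lambda_1$.\qed

\end{document}
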